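\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title{Gauss's lemma and unique factorisation in arbitrary Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
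\maketitle

\begin{abstract}
We prove Gauss's lemma for skew polynomial rings $R[x;\sigma,\delta]$, with no restriction on the automorphism $\sigma$ or the $\sigma$-derivation $\delta$, and deduce a necessary and sufficient condition for an Ore extension of a Noetherian unique factorisation ring to be another such ring. In every iterated Ore extension of a field, all reflexive ideals are generated by normal elements. Over an algebraically closed field of characteristic $0$, the number of reflexive primes is finite exactly when the quotient division ring has trivial centre.
\end{abstract}

\noindent {\it Keywords:} Ore extension; Noetherian unique factorisation ring; maximal order; divisor class group; Dixmier--Moeglin equivalence.

\medskip
\noindent {\it 2020 Mathematics Subject Classification:} 16U30; 16S36; 16H10; 16D25.

\section*{Introduction}

Unique factorisation was carried over to noncommutative Noetherian rings by Chatters~\cite{C} and by Chatters and Jordan~\cite{CJ}. They call a prime Noetherian ring a \emph{Noetherian unique factorisation ring} (Noetherian UFR) if each nonzero prime ideal contains a nonzero prime ideal generated by a normal element. The first question about such a notion is how it behaves when a variable is adjoined. It was studied in~\cite{CJ} for extensions of the two pure types $R[x;\sigma]$ and $R[x;\delta]$.

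Most quantum algebras are built from extensions of the mixed type $R[x;\sigma,\delta]$, and for these the known answers depend on extra structure. Launois, Lenagan and Rigal~\cite{LLR} treated CGL extensions, using a torus action, local nilpotence of the skew derivations, and parameters that are not roots of unity. Launois and Lopes~\cite{LL} classified the factorial generalized down-up algebras. Their list shows that an Ore extension of a quantum plane need not be a Noetherian UFR, and they note that the general mixed case had only been solved in part. That general case is the subject of this paper.

There are two ways in which unique factorisation might fail: a reflexive prime ideal may not be principal, or a nonzero prime may contain no nonzero reflexive prime. To separate them, we call a prime Noetherian maximal order \emph{divisorially factorial} if all its reflexive ideals are generated by normal elements. This is essentially the notion of factoriality used in~\cite{AKMU}, and every Noetherian UFR has it. Our first result is that an Ore extension never creates the first kind of failure. Write $Q$ for the Goldie quotient ring of $R$, and call a monic polynomial $p\in Q[x;\sigma,\delta]$ \emph{invariant} if it is normal in that ring.

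\begin{thmA}
Let $R$ be a prime Noetherian maximal order, $\sigma$ any automorphism of $R$, $\delta$ any $\sigma$-derivation, and $S=R[x;\sigma,\delta]$. Every nonzero reflexive ideal $I$ of $S$ has the form $I=\fa pS$, where $p$ is an invariant polynomial and $\fa$ is a $\sigma$-stable reflexive ideal of $R$. If $\fa$ is principal (resp.\ invertible), then so is $I$. In particular:
\begin{enumerate}
\item[(a)] if $R$ is divisorially factorial, then so is $S$;
\item[(b)] if $R$ is a domain, then $I\mapsto\fa$ embeds the divisor class group $\Cl(S)$ in $\Cl(R)$.
\end{enumerate}
\end{thmA}

The second kind of failure can be detected over the prime ideals of $R$. Suppose that $R$ is divisorially factorial. A nonzero normal element $a\in R$ is \emph{$(\sigma,\delta)$-normal} if $aR$ is stable under $\sigma$ and $\delta$. For $p$ invariant, the ideal $\{r\in R\mid rp\in S\}$ is generated by a normal element $a_p$; we call $w_p=a_pp$ a \emph{primitive invariant polynomial}, allowing $w_1=1$. For a prime ideal $\fp$ of $R$, put
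$$
Q(\fp)=\Fract(R/\fp),\qquad V(\fp)=Q(\fp)\otimes_RS,\qquad
\tau(\fp)=\{r\in R\mid x^nr\in\fp S\ \text{for all $n\geq0$}\}.
$$
A \emph{singular vector} at $\fp$ is a monic polynomial $F\in V(\fp)$, say of degree $k$, such that $Fr=\sigma^k(r)F$ for all $r\in R$. It \emph{divides} $w\in S$ if the image of $w$ in $V(\fp)$ lies in $\sum_jQ(\fp)Fx^j$.

\begin{thmB}
Let $R$ be a Noetherian UFR or, more generally, a divisorially factorial ring. Then $R[x;\sigma,\delta]$ is a Noetherian UFR if and only if the following hold at every nonzero prime ideal $\fp$ of $R$ that contains no $(\sigma,\delta)$-normal element:
\begin{enumerate}
\item[(a)] if $\tau(\fp)\neq0$, then $\fp$ contains all the coefficients of some primitive invariant polynomial;
\item[(b)] every singular vector of positive degree at $\fp$ divides some primitive invariant polynomial.
\end{enumerate}
\end{thmB}

Unlike the UFR property, the hypothesis of Theorem~A reproduces itself, so the theorem can be iterated. By an \emph{iterated Ore extension} of a field $\K$ we mean an algebra $\K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]$ with arbitrary $\K$-linear automorphisms $\sigma_i$ and $\sigma_i$-derivations $\delta_i$. Its Gelfand--Kirillov dimension may be infinite. For these algebras we can also say how many prime elements there are.

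\begin{thmC}
Let $S$ be an iterated Ore extension of a field $\K$.
\begin{enumerate}
\item[(a)] $S$ is divisorially factorial. If $S$ satisfies a polynomial identity, it is a Noetherian UFR.
\item[(b)] Suppose $\K$ is algebraically closed of characteristic $0$, and let $C$ be the centre of $\Fract S$. The group of fractions of the nonzero normal elements of $S$, taken modulo $C^*$, has finite rank. In particular, $S$ has only finitely many reflexive prime ideals if and only if $C=\K$.
\end{enumerate}
\end{thmC}

Part (b) is a noncommutative form of the Darboux--Jouanolou theorem on invariant hypersurfaces, which we use in its proof. For the commutative theory, including Cantat's version for rational maps, see~\cite{BMT}; for its earlier applications to extensions of pure type over commutative rings, see~\cite{BRS,BLLM}. One consequence is that the Dixmier--Moeglin equivalence holds at the zero ideal of every factorial iterated Ore extension (Corollary~\ref{C:DME}).

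Several ingredients are due to others. Chamarie~\cite{Ch} proved that Ore extensions of maximal orders are maximal orders, and their reflexive ideals have been studied by him and by Marubayashi and his collaborators; see~\cite{AM,MVO}. Cortes and Ferrero~\cite{CF} characterised the principal ideals among the closed ideals disjoint from $R$ by the existence of a polynomial of a special kind, and the recent preprint~\cite{SI} studies Ore extensions of commutative Krull domains. The description of prime ideals through the bimodules $V(\fp)$ is due to Goodearl and Letzter~\cite{GL}. The step in Theorem~A that we have not found in this literature is the $\sigma$-stability of $\fa$ when $I\cap R=0$. It comes from an estimate for $\delta$ at the divisors that $\sigma$ moves (Lemma~\ref{L:key}).

Two limits should be stated. Theorem~B is a criterion and not an algorithm: already for $\sigma=\mathrm{id}$ it involves the invariant subvarieties of a vector field. Also, our method needs an Ore presentation, and it does not decide whether all Noetherian Artin--Schelter regular algebras are divisorially factorial.

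\section{Ore extensions and divisors}\label{S:prelim}

Noetherian means left and right Noetherian. The group of units of a ring $A$ is $A^*$, and $\Fract A$ is its Goldie quotient ring. Coefficients of polynomials are written on the left.

\subsection{Maximal orders}

A prime Noetherian ring $A$ is a \emph{maximal order} if every $q\in\Fract A$ with $qI\subseteq I$ or $Iq\subseteq I$, for some nonzero ideal $I$, lies in $A$. Assume that this is the case. A \emph{fractional ideal} is a nonzero $A$-sub-bimodule $I$ of $\Fract A$ such that $JI\subseteq A$ for some nonzero ideal $J$. We use the following standard facts; see \cite[\S5.1]{MR} and \cite[Ch.~2]{MVO}.
\begin{enumerate}
\item[(D1)] For $I$ fractional, $\{q\mid qI\subseteq I\}=A$, and the sets $\{q\mid qI\subseteq A\}$ and $\{q\mid Iq\subseteq A\}$ are the same fractional ideal $I^{-1}$. We put $\overline I=(I^{-1})^{-1}$ and call $I$ \emph{reflexive} if $I=\overline I$. The ideal $I^{-1}$ is always reflexive.
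\item[(D2)] Under $(I,J)\mapsto\overline{IJ}$, the reflexive fractional ideals form a free abelian group $\Div(A)$. A basis is the set $X(A)$ of nonzero reflexive prime ideals.
\item[(D3)] Let $v_P(I)$ be the exponent of $P\in X(A)$ in $\overline I$. Then $v_P(IJ)=v_P(I)+v_P(J)$ and $v_P(I+J)=\min(v_P(I),v_P(J))$. Moreover, $I\subseteq\overline J$ if and only if $v_P(I)\geq v_P(J)$ for all $P$.
\end{enumerate}

The \emph{class group} $\Cl(A)$ is the quotient of $\Div(A)$ by the subgroup of \emph{principal} fractional ideals $wA=Aw$. Thus $A$ is divisorially factorial precisely when $\Cl(A)=0$.

\begin{lemma}\label{L:class}
Two reflexive fractional ideals $I$, $J$ have the same class if and only if $I=wJ$ for a unit $w$ of $\Fract A$. Any such $w$ satisfies $wA=Aw$.
\end{lemma}

\begin{proof}
If $I=wJ$, then $\{q\mid qI\subseteq I\}=w\{q\mid qJ\subseteq J\}w^{-1}$, so $A=wAw^{-1}$ by (D1). The rest is clear.
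\end{proof}

\begin{lemma}\label{L:UFR}
A prime Noetherian ring is a Noetherian UFR if and only if it is divisorially factorial and each nonzero prime ideal contains a nonzero normal element. In that case, every nonzero ideal contains such an element.
\end{lemma}

\begin{proof}
A Noetherian UFR is a maximal order~\cite[Thm.\ 2.4]{CJ}. Each of its nonzero reflexive primes contains a nonzero principal prime, and equals it by (D3). Conversely, in a divisorially factorial ring the ideal generated by a nonzero normal element is a product of principal primes, so a prime ideal containing the element contains one of these. For the last statement, a nonzero ideal contains a product of nonzero primes.
\end{proof}

\subsection{Invariant polynomials}

Until the end of Section~\ref{S:primes}, $R$ is a prime Noetherian maximal order, $Q=\Fract R$, and
$$
S=R[x;\sigma,\delta],\qquad T=Q[x;\sigma,\delta],\qquad xr=\sigma(r)x+\delta(r).
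$$
The ring $S$ is prime and Noetherian \cite[1.2.9]{MR}. The regular elements of $R$ form a left and right denominator set in $S$, with localisation $T$ \cite[Lems.\ 1.3, 1.4]{G}. As $T$ is Noetherian, $TI=IT$ for every ideal $I$ of $S$.

The next two lemmas are well known; we include proofs to fix the notation.

\begin{lemma}\label{L:inv}
Each nonzero ideal of $T$ is $Tp=pT$ for a unique invariant polynomial $p$. If $\deg p=n$, then
\begin{equation}\label{E:inv}
pr=\sigma^n(r)p\quad(r\in Q),\qquad px=(x+c)p.
\end{equation}
Here $c=b-\sigma(b)$, where $b$ is the coefficient of $x^{n-1}$ in $p$ (and $c=0$ if $n=0$). Furthermore,
\begin{equation}\label{E:c}
cr-\sigma(r)c\in R\quad\text{for all $r\in R$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $Q$ is simple, the ideal contains a monic element $p$ of least degree. Division on either side shows that $p$ generates it on either side. Comparing the top coefficients gives~(\ref{E:inv}) and the value of $c$. Applying~(\ref{E:inv}) to both sides of $(px)r=p(\sigma(r)x+\delta(r))$ gives
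$c\,\sigma^n(r)-\sigma^{n+1}(r)\,c=\sigma^n\delta(r)-\delta\sigma^n(r)$, whence~(\ref{E:c}).
\end{proof}

\begin{lemma}\label{L:max}
The ring $S$ is a maximal order. If $I$ is a nonzero ideal of $S$ and $TI=Tp$, with $p$ invariant, then $pI^{-1}$ is contained in $T$ and contains a regular element of $R$. Also $\overline I\subseteq Tp$.
\end{lemma}

\begin{proof}
The leading coefficients of elements of $I$, with $0$, form an ideal $\fl$ of $R$, and for all large $j$ every element of $\fl$ occurs in degree $j$. We have $\sigma(\fl)\subseteq\fl$, so $\sigma(\fl)=\fl$ because $R$ is Noetherian. Suppose $qI\subseteq I$ or $Iq\subseteq I$. Then $q\in T$, as $TI=Tp=pT=IT$. If $q\notin S$, we may subtract an element of $S$ and assume that its leading coefficient $a$ is not in $R$. But $a\fl\subseteq\fl$ or $\fl\,\sigma^j(a)\subseteq\fl$ for large $j$, a contradiction. So $S$ is a maximal order.

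Next, $TpI^{-1}=TII^{-1}\subseteq T$. The left $S$-module $Ip^{-1}\subseteq T$ is finitely generated, so $Ip^{-1}d\subseteq S$ for some regular $d\in R$. Thus $d\in pI^{-1}$, and $\overline Ip^{-1}d\subseteq S$ gives $\overline I\subseteq Tp$.
\end{proof}

\subsection{Singular vectors}

For a prime ideal $\fp$ of $R$, we regard $V(\fp)=\bigoplus_{i\geq0}Q(\fp)x^i$ as a $(Q(\fp),S)$-bimodule. It contains $S/\fp S$.

\begin{lemma}\label{L:sing}
The nonzero sub-bimodules of $V(\fp)$ are the spaces $\langle F\rangle=\bigoplus_{j\geq0}Q(\fp)Fx^j$, where $F$ is a singular vector. If $F$ has degree $k$ and $s\in S$, then $Fs=0$ if and only if $s\in\sigma^{-k}(\fp)S$.
\end{lemma}

\begin{proof}
Let $W\neq0$ be a sub-bimodule and $k$ the least degree occurring in it. The leading coefficients in degree $k$, with $0$, form a left ideal of $Q(\fp)$ that is stable under right multiplication by $R/\fp$. It meets $R/\fp$ in a nonzero ideal, so it contains a unit. Hence $W$ contains a monic $F$ of degree $k$. As $Fr-\sigma^k(r)F$ has smaller degree, $F$ is singular, and division gives $W=\langle F\rangle$. For any singular $F$ we have $F\sum r_jx^j=\sum\sigma^k(r_j)Fx^j$, which proves the other assertions.
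\end{proof}

\section{Contents}\label{S:content}

Let $R^\sharp$ be the union of all the fractional ideals of $R$. It is a $\sigma$-stable subring of $Q$. For $\fp\in X(R)$ and $0\neq a\in R^\sharp$, put $v_\fp(a)=v_\fp(RaR)$, and put $v_\fp(0)=\infty$. By (D3),
$$
v_\fp(a+b)\geq\min(v_\fp(a),v_\fp(b)),\qquad v_\fp(ab)\geq v_\fp(a)+v_\fp(b),
$$
and clearly $v_\fp(\sigma(a))=v_{\sigma^{-1}(\fp)}(a)$. The \emph{content} $\ct(J)$ of a subset $J\subseteq T$ is the $R$-sub-bimodule of $Q$ generated by the coefficients of its elements.

\subsection{The case $\sigma(\fp)\neq\fp$}

A skew derivation can lower valuations. At a divisor moved by $\sigma$, the loss is controlled by $\sigma$ itself.

\begin{lemma}\label{L:key}
Let $\fp\in X(R)$ with $\sigma(\fp)\neq\fp$, and let $a\in R^\sharp$. Then $\delta(a)\in R^\sharp$ and
$$
v_\fp(\delta(a))\geq\min\big(v_\fp(a),\,v_\fp(\sigma(a))\big).
$$
\end{lemma}

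\begin{proof}
Assume $a\neq0$, and choose a nonzero ideal $\fd$ with $a\fd\subseteq R$. The identity $\delta(a)d=\delta(ad)-\sigma(a)\delta(d)$ shows that $\delta(a)\fd$ lies in the fractional ideal $R+R\sigma(a)R$. So $\delta(a)\in R^\sharp$.

Let $m$ be the minimum in the statement, $M=\max(m,0)$, $\fq=\sigma^{-1}(\fp)$ and $\fe=\fq^M\fp^M$. The Leibniz rule gives $\delta(\fe)\subseteq\sigma(\fq^M)+\fp^M=\fp^M$. We claim that there are nonzero ideals $\fs$, $\ft$ of $R$ with
$$
v_\fq(\fs)=0,\qquad v_\fp(\ft)=0,\qquad \fs\, a\,\ft\subseteq\fe.
$$
Since $\fp\neq\fq$, we can take for $\fs$ a high power of $\fp$, and for $\ft_0$ a product of high powers of members of $X(R)\setminus\{\fp\}$, so that $\fs\, a\,\ft_0\subseteq\overline\fe$, by (D3). Then $\ft=\ft_0\,\fe^{-1}\fe$ is as claimed, because $\overline\fe\,\fe^{-1}\subseteq R$ and $v_\fp(\fe^{-1}\fe)=0$.

For $s\in\fs$ and $t\in\ft$ we have
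$$
\sigma(s)\delta(a)t=\delta(sat)-\sigma(s)\sigma(a)\delta(t)-\delta(s)at,
$$
and each term on the right has $v_\fp\geq m$. As $v_\fp(\sigma(\fs))=v_\fp(\ft)=0$, it follows from (D3) that $v_\fp(\delta(a))\geq m$.
\end{proof}

\begin{proposition}\label{P:stable}
Let $J\subseteq T$ be a subset whose content is a fractional ideal. Suppose that $(x+c)J\subseteq J$ for some $c\in R^\sharp$ satisfying~(\ref{E:c}). Then $\ct(J)^{-1}$ is $\sigma$-stable.
\end{proposition}

\begin{proof}
Write $\fb=\ct(J)$. We first show that $v_\fp(\sigma(\fb))\geq v_\fp(\fb)$ for all $\fp\in X(R)$. This is clear if $\sigma(\fp)=\fp$, so assume otherwise. By~(\ref{E:c}), $\sigma(\fp)^Nc\subseteq c\,\fp^N+R$ for all $N$. Taking $N$ large and using $v_\fp(\sigma(\fp))=0$, we get $v_\fp(c)\geq0$.

Suppose that $m=v_\fp(\sigma(\fb))<v_\fp(\fb)$. Some $f=\sum a_ix^i\in J$ has a coefficient with $v_\fp(\sigma(a_i))=m$; take $i$ maximal with this property. The coefficient of $x^{i+1}$ in $(x+c)f$ is
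$$
\sigma(a_i)+\delta(a_{i+1})+c\,a_{i+1}.
$$
Both $a_{i+1}$ and $\sigma(a_{i+1})$ have valuation greater than $m$. By Lemma~\ref{L:key}, so do the last two summands. Hence this coefficient has valuation exactly $m$. It lies in $\fb$, a contradiction.

Since $\sigma$ permutes $X(R)$, the finite sums $\sum_\fp v_\fp(\sigma(\fb))$ and $\sum_\fp v_\fp(\fb)$ are equal. So all our inequalities are equalities, and $\sigma(\fb^{-1})=\fb^{-1}$.
\end{proof}

\subsection{Ideals of trivial content}

\begin{proposition}\label{P:trivial}
Let $H$ be an ideal of $S$ such that $H\cap R\neq0$ and $v_\fp(\ct(H))=0$ for all $\fp\in X(R)$. Then $H^{-1}=S$.
\end{proposition}

\begin{proof}
Put $G=H^{-1}$. From $(H\cap R)G\subseteq S$ we see that $G\subseteq T$ and that $\ct(G)$ is a fractional ideal. It contains $R$. If $G\neq S$, then $\fd=\ct(G)^{-1}$ is a proper reflexive ideal of $R$, so it lies in some $\fp\in X(R)$.

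Now $\fd G$ is an $(R,S)$-sub-bimodule of $S$. Its content is $\fd\ct(G)$, which has valuation $0$ at $\fp$. So the image of $\fd G$ spans a nonzero sub-bimodule of $V(\fp)$. This sub-bimodule is killed by $H$, because $\fd GH\subseteq\fd S\subseteq\fp S$. By Lemma~\ref{L:sing}, $H\subseteq\sigma^{-k}(\fp)S$ for some $k$. This contradicts the assumption on $\ct(H)$.
\end{proof}

\section{Reflexive ideals}\label{S:reflexive}

If $p$ is invariant, then $pR=Rp$ by~(\ref{E:inv}). Therefore $pT=\bigoplus_jQpx^j$, and $\fb pS=\bigoplus_j\fb px^j$ for each ideal $\fb$ of $R$.

\begin{lemma}\label{L:closure}
Let $p$ be invariant and $\fb$ a nonzero ideal of $R$. If $\fb pS$ is an ideal of $S$, then $\overline{\fb pS}\subseteq\overline\fb\,pS$.
\end{lemma}

\begin{proof}
We have $p^{-1}\fb^{-1}\subseteq(\fb pS)^{-1}$. So each $f\in\overline{\fb pS}$ satisfies $\fb^{-1}f\subseteq pS$. Writing $f=\sum b_jpx^j$ with $b_j\in Q$, we get $\fb^{-1}b_j\subseteq R$, that is, $b_j\in\overline\fb$.
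\end{proof}

\begin{theorem}\label{T:structure}
Let $I$ be a nonzero reflexive ideal of $S$, let $p$ be the invariant polynomial with $TI=Tp$, and put $\fa=\{a\in Q\mid ap\in I\}$. Then $\fa$ is a $\sigma$-stable reflexive ideal of $R$, and $I=\fa pS$.
\end{theorem}

\begin{proof}
As $p$ is monic, lies in $TI$ and normalises $R$, the set $\fa$ is a nonzero ideal of $R$. Since $\fa p\subseteq S$, the coefficients of $p$ lie in $R^\sharp$. Hence so does the element $c$ of Lemma~\ref{L:inv}.

Let $J=pI^{-1}$. By Lemma~\ref{L:max}, $J\subseteq T$, and $(x+c)J=pxI^{-1}\subseteq J$. Because $I$ is reflexive, $\fa=\{a\in Q\mid aJ\subseteq S\}$. It follows that $\ct(J)$ is a fractional ideal and that $\fa=\ct(J)^{-1}$. Thus $\fa$ is reflexive, and it is $\sigma$-stable by Proposition~\ref{P:stable}.

Next we show that the right ideal $I'=\fa pS\subseteq I$ is two-sided. For $a\in\fa$,
$$
x\,ap=\sigma(a)px+\big(\delta(a)-\sigma(a)c\big)p.
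$$
The left side lies in $I$. So does $\sigma(a)px$, since $\sigma(a)\in\fa$. Hence $\delta(a)-\sigma(a)c\in\fa$, and $x\,ap\in I'$, as required.

Finally, consider the ideal $H=I'I^{-1}=\fa J$ of $S$. It meets $R$ nontrivially, by Lemma~\ref{L:max}. Its content is $\fa\ct(J)$, whose valuations are all $0$. Proposition~\ref{P:trivial} gives $\overline H=S$, so $\overline{I'}=I$ by (D3). By Lemma~\ref{L:closure}, $I\subseteq\fa pS$.
\end{proof}

\begin{corollary}\label{C:normal}
Assume $R$ is divisorially factorial. The $(\sigma,\delta)$-normal elements and the primitive invariant polynomials are normal in $S$, and $Tp\cap S=w_pS$ for $p$ invariant. Each nonzero normal element of $S$ generates the same ideal as some product $aw_p$, with $a$ $(\sigma,\delta)$-normal.
\end{corollary}

\begin{proof}
If $a$ is $(\sigma,\delta)$-normal, then $aS$ is an ideal, so $a$ is normal by Lemma~\ref{L:class}. The ideal $Tp\cap S$ is reflexive by Lemma~\ref{L:max}. By Theorem~\ref{T:structure}, $\{r\in R\mid rp\in S\}$ is then reflexive, hence of the form $a_pR=Ra_p$, and $Tp\cap S=w_pS$. Again $w_p$ is normal.

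If $w\neq0$ is normal, then $wS=a'pS$ for some invariant $p$ and some normal $a'\in R$, and $a'p$ is normal in $S$. As $a'p\in S$, we can write $a'=aa_p$ with $a\in R$. Then $a=(a'p)w_p^{-1}$ is normal in $S$, so it is normal in $R=S\cap Q$. Since $xa\in aS$, it is $(\sigma,\delta)$-normal.
\end{proof}

\section{Prime ideals that meet $R$}\label{S:primes}

The following lemma is essentially in~\cite[Ch.~5]{GL}. We prove the form that we need.

\begin{lemma}\label{L:GL}
Let $P$ be a prime ideal of $S$. There is a prime ideal $\fp\supseteq P\cap R$ of $R$ such that $P$ is the right annihilator of a nonzero factor bimodule of $V(\fp)$.
\end{lemma}

\begin{proof}
Since $S$ is Noetherian, the $(R,S)$-bimodule $S/P$ has a factor $W$ with right annihilator $P$, all of whose proper factors have larger right annihilators. Let $W'\neq0$ be a sub-bimodule of $W$. Then $WJ\subseteq W'$ for some ideal $J\supsetneq P$. As $P$ is prime, the right annihilator of $W'$ is $P$.

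If an ideal $\fb$ of $R$ kills $W'$, then $(\fb W)J=0$, so $\fb W=0$ by what we have just shown. Thus all nonzero sub-bimodules of $W$ have the same left annihilator $\fp$. It is therefore prime, and it contains $P\cap R$.

The torsion submodule of the left $R/\fp$-module $W$ is a sub-bimodule. It is finitely generated over $S$, so a single regular element of $R/\fp$ kills it, and hence it is zero. So $W$ embeds in $Q(\fp)\otimes_RW$, which is a factor of $V(\fp)$ with right annihilator $P$.
\end{proof}

\begin{lemma}\label{L:ann}
Let $\fp$ be a nonzero prime ideal of $R$.
\begin{enumerate}
\item[(a)] The right annihilator of $V(\fp)$ meets $R$ in $\tau(\fp)$.
\item[(b)] If $F$ is a singular vector of degree $k>0$, then $V(\fp)/\langle F\rangle$ has nonzero right annihilator.
\item[(c)] A normal element $w$ of $S$ kills a factor bimodule of $V(\fp)$ if and only if the image of $w$ in that factor is zero.
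\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the definition of $\tau(\fp)$. In (b), filtering by degree shows that the factor is killed by $\sigma^{-(k-1)}(\fp)\cdots\sigma^{-1}(\fp)\,\fp$, which is nonzero. Part (c) holds because $V(\fp)$ is generated by $1$ and $Sw=wS$.
\end{proof}

\section{Normal elements of iterated Ore extensions}\label{S:iterated}

In this section $\K$ is algebraically closed of characteristic $0$. For an iterated Ore extension $A$ of $\K$, let $C(A)$ be the centre of the division ring $\Fract A$, and put
$$
N(A)=\{q\in(\Fract A)^*\mid qA=Aq\}.
$$
We have $A^*=\K^*$. By Theorem~\ref{T:structure}, Lemma~\ref{L:class} and induction, all reflexive ideals of $A$ are principal. So $N(A)/\K^*\simeq\Div(A)$. In particular, $N(A)$ is the group of fractions of the nonzero normal elements, and $N(A)/C(A)^*$ is abelian.

\subsection{Two finiteness lemmas}

The first lemma combines two familiar arguments, that of V\'amos~\cite{V} and generic freeness~\cite[\S9.4]{MR}.

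\begin{lemma}\label{L:free}
Let $A$ be an iterated Ore extension of $\K$ and $F=C(A)$. Then $F$ is a finitely generated field extension of $\K$. For each $q\in\Fract A$, the set $F\cap qA$ lies in a finitely generated subalgebra of $F$.
\end{lemma}

\begin{proof}
The ring $(\Fract A)\otimes_\K F$ is a localisation of an iterated Ore extension of $F$, so it is Noetherian. It is free over $F\otimes_\K F$, which is therefore Noetherian too. A strictly ascending chain of intermediate fields $E$ would give a strictly ascending chain of kernels of the maps $F\otimes_\K F\to F\otimes_EF$. So $F$ is finitely generated.

Let $B$ be a finitely generated subalgebra with $\Fract B=F$. We claim that each finitely generated right $A\otimes B$-module becomes $B$-free after inverting one nonzero element of $B$. This is clear if $A=\K$. Otherwise write $A=A'[x;\sigma,\delta]$. It suffices to consider a cyclic module $(A\otimes B)/L$. Filtered by degree in $x$, it has factors $(A'\otimes B)/L_j$ as $B$-modules, where $L_j$ is the right ideal of leading coefficients of $L$ in degree $j$. The $L_j$ ascend, so only finitely many factors occur, and the claim follows by induction.

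Apply this to $M=AB+qAB\subseteq\Fract A$, and choose $0\neq b\in B$ so that $M[b^{-1}]$ is free over $B[b^{-1}]$. Let $\beta$ be a nonzero coordinate of $1$ in some basis. For $g\in F\cap M$, the corresponding coordinate of $g$ is $g\beta$. Hence $g\in\beta^{-1}B[b^{-1}]$.
\end{proof}

We use the Jouanolou--Hrushovski theorem in the following form~\cite[Cor.\ 1.2]{BMT}. \emph{Let $D$ be a derivation of an affine domain over an algebraically closed field of characteristic $0$, linear over that field. If there are infinitely many $D$-stable height one primes, then $D$ kills a nonconstant element of the field of fractions.}

\begin{lemma}\label{L:log}
Let $D$ be a $\K$-derivation of a finitely generated field extension $F$ of $\K$, with field of constants $E$. Let $\Gamma\leq F^*$ be a subgroup such that all the elements $D(f)/f$, for $f\in\Gamma$, lie in one finitely generated subalgebra $B$ of $F$. Then $\Gamma/(\Gamma\cap E)$ is finitely generated.
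\end{lemma}

\begin{proof}
Enlarging $B$, we may assume that $\Fract B=F$ and $D(B)\subseteq B$. The field $E$ is algebraically closed in $F$. So, for an algebraic closure $\overline E$, the ring $B'=\overline E\otimes_EEB$ is an affine domain over $\overline E$. Its field of fractions is $\overline E\otimes_EF$, with field of constants $\overline E$. Inverting one element, we may assume that $B'$ is normal. It has only finitely many $D$-stable height one primes, so after inverting another element we may assume that it has none.

Let $f\in\Gamma$ and let $\fq$ be a height one prime of $B'$. Write $f=t^mu$, with $t$ a uniformiser and $u$ a unit of $B'_\fq$. Then $mD(t)/t=D(f)/f-D(u)/u\in B'_\fq$. If $m\neq0$, this makes $\fq$ stable under $D$. So $m=0$ for all $\fq$, and $f$ is a unit of $B'$. Finally, $(B')^*/\overline E^{\,*}$ is finitely generated, by Rosenlicht's unit theorem~\cite{Ro}.
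\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{P:rank}
For every iterated Ore extension $S$ of $\K$, the group $N(S)/C(S)^*$ has finite rank.
\end{proposition}

\begin{proof}
The group is trivial for $S=\K$. So let $S=R[x;\sigma,\delta]$ and assume the result for $R$. We keep the notation $Q$ and $T$, and write $C=C(S)$ and $F=C(R)$. Consider the subgroups
$$
N_0=N(S)\cap Q^*,\qquad \Gamma=N_0\cap F^*,\qquad \Gamma_1=\{f\in\Gamma\mid\sigma(f)=f\}.
$$
We show that each step in the chain $N(S)\supseteq N_0C^*\supseteq\Gamma C^*\supseteq\Gamma_1C^*\supseteq C^*$ has finite rank.

\medskip
\textit{Step 1.} Degree in $x$ defines a homomorphism $N(S)\to\mathbb Z$. We claim that its kernel lies in $N_0C^*$. By Corollary~\ref{C:normal}, an element $q$ of the kernel lies in $Q^*u$, where $u=p_1p_2^{-1}$ and $p_1$, $p_2$ are invariant of the same degree. It is enough to show that $u\in Q^*C^*$.

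By~(\ref{E:inv}), $u$ centralises $Q$ and $uxu^{-1}=x+e$ with $e\in Q$. Conjugating the relation $xr=\sigma(r)x+\delta(r)$ by $u$ gives $er=\sigma(r)e$ for all $r\in Q$. If $e=0$, then $u$ is central. Otherwise $T=Q[y;D]$, where $y=e^{-1}x$ and $D=e^{-1}\delta$ is a derivation. Write $p_i=b_ip_i'$, with $b_i\in Q^*$ and $p_i'$ monic in $y$. The commutators of $p_i'$ with $y$ and with elements of $Q$ lie in $Tp_i$ and have degree less than $\deg p_i$. So they vanish, $p_i'$ is central, and again $u\in Q^*C^*$.

\medskip
\textit{Step 2.} The elements of $N_0$ normalise $R=S\cap Q$. So $N_0/\Gamma$ embeds in $N(R)/F^*$, which has finite rank.

\medskip
\textit{Step 3.} For $f\in\Gamma$ we have
\begin{equation}\label{E:conj}
f^{-1}xf=f^{-1}\sigma(f)\,x+f^{-1}\delta(f)\in S.
\end{equation}
Applying this to $f$ and $f^{-1}$ shows that $\sigma(f)/f\in R^*=\K^*$. The homomorphism $f\mapsto\sigma(f)/f$ has kernel $\Gamma_1$. Eigenvectors of $\sigma$ in $F$ with multiplicatively independent eigenvalues are algebraically independent, because the monomials in them have distinct eigenvalues. By Lemma~\ref{L:free}, $\Gamma/\Gamma_1$ has finite rank.

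\medskip
\textit{Step 4.} If $\delta(\Gamma_1)=0$, then $\Gamma_1\subseteq C$. Otherwise, let $e=\delta(f_0)\neq0$ with $f_0\in\Gamma_1$. Applying $\delta$ to $f_0r=rf_0$ gives $er=\sigma(r)e$ for all $r\in Q$. Hence $\sigma$ fixes $F$ pointwise, and $D=e^{-1}\delta$ is a derivation of $Q$. It preserves $F$, and its constants in $F$ lie in $C$. By~(\ref{E:conj}), $D(f)/f\in F\cap e^{-1}R$ for all $f\in\Gamma_1$. Lemmas~\ref{L:free} and~\ref{L:log} show that $\Gamma_1/(\Gamma_1\cap C)$ is finitely generated.
\end{proof}

\section{Proofs of Theorems A, B and C}\label{S:proofs}

We now assemble the three theorems, and then specialise them to commutative coefficient rings and to generalized down-up algebras.

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{L:max}, $S$ is a maximal order, and Theorem~\ref{T:structure} gives $I=\fa pS$. If $\fa=aR$, then $I=apS$, and $ap$ is normal by Lemma~\ref{L:class}. This also proves (a). If $\fa$ is invertible, then $p^{-1}\fa^{-1}\subseteq I^{-1}$ shows that both $I^{-1}I$ and $II^{-1}$ contain $1$.

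For (b), let $I_i=\fa_ip_iS$, $i=1,2$, be reflexive ideals. As $I_2$ is two-sided and $\fa_2$ is $\sigma$-stable, $I_1I_2=\fa_1\fa_2\,p_1p_2S$. By Theorem~\ref{T:structure} and Lemma~\ref{L:closure},
$$
\overline{I_1I_2}=\overline{\fa_1\fa_2}\,p_1p_2S.
$$
So $I\mapsto\fa$ extends to a homomorphism $\Div(S)\to\Div(R)$. It remains to check that $I_1$ and $I_2$ have the same class if and only if $\fa_1$ and $\fa_2$ do. We use Lemma~\ref{L:class}.

Put $u=p_1p_2^{-1}$. It acts on $Q$ by a power of $\sigma$, so $u\fa_2=\fa_2u$, and $quI_2=q\fa_2p_1S$ for $q\in Q^*$. Thus $\fa_1=q\fa_2$ if and only if $I_1=quI_2$. Conversely, if $I_1=wI_2$, then $p_1T=wp_2T$. Since $R$ is a domain, $T^*=Q^*$, so $w=qu$ for some $q\in Q^*$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~A and Lemma~\ref{L:UFR}, $S$ is a Noetherian UFR if and only if each nonzero prime ideal contains a nonzero normal element.

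Suppose that this holds, and let $\fp\neq0$ contain no $(\sigma,\delta)$-normal element. Take $W=V(\fp)$ in the situation of (a), and $W=V(\fp)/\langle F\rangle$ in the situation of (b). By Lemma~\ref{L:ann}, $W$ has nonzero right annihilator. By Lemma~\ref{L:UFR} and Corollary~\ref{C:normal}, this annihilator contains some $aw_p$. The element $a$ is normal in $R$ and is not in $\fp$, so it is a unit of $Q(\fp)$. Hence the image of $w_p$ in $W$ is zero, which is the conclusion of (a) and (b), respectively.

Conversely, assume (a) and (b), and let $P\neq0$ be a prime ideal of $S$. If $P\cap R=0$, then $P=TP\cap S$, which is principal by Corollary~\ref{C:normal}. Otherwise, by Lemma~\ref{L:GL}, $P$ is the right annihilator of a nonzero factor $W$ of some $V(\fp)$, with $\fp\neq0$. If $\fp$ contains a $(\sigma,\delta)$-normal element, then so does $P$, by Lemma~\ref{L:ann}(c). If not, there are two cases, by Lemma~\ref{L:sing}:
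\begin{itemize}
\item $W=V(\fp)$. Then $\tau(\fp)=P\cap R\neq0$, and (a) applies.
\item $W=V(\fp)/\langle F\rangle$, with $F$ singular of positive degree. Then (b) applies.
\end{itemize}
In either case some $w_p$ has image zero in $W$, so $w_p\in P$.
\end{proof}

\begin{proof}[Proof of Theorem C]
A field is divisorially factorial, so $S$ is too, by Theorem~A. In a prime PI ring, each nonzero ideal contains a nonzero central element~\cite[13.6.4]{MR}. Thus (a) follows from Lemma~\ref{L:UFR}.

The first assertion of (b) is Proposition~\ref{P:rank}. If $C=\K$, it says that $\Div(S)\simeq N(S)/\K^*$ has finite rank, that is, $X(S)$ is finite. If $z\in C\setminus\K$, then the elements $z-\lambda$, for $\lambda\in\K$, are multiplicatively independent modulo $\K^*$. So $X(S)$ is infinite.
\end{proof}

\begin{corollary}\label{C:DME}
Let $S$ be an iterated Ore extension of an algebraically closed field $\K$ of characteristic $0$, and assume that $S$ is a Noetherian UFR. The following are equivalent:
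\begin{enumerate}
\item[(a)] the zero ideal is locally closed in $\mathrm{Spec}(S)$;
\item[(b)] $S$ is primitive;
\item[(c)] the centre of $\Fract S$ is $\K$.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebra $S$ satisfies the Nullstellensatz~\cite[9.4.21]{MR}, which gives (a)$\Rightarrow$(b)$\Rightarrow$(c); see \cite[II.7.15]{BG}. If (c) holds, then $X(S)$ is finite by Theorem~C. The product of its members is a nonzero ideal contained in every nonzero prime.
\end{proof}

For commutative coefficients the answer takes a concrete form. Let $R$ be a commutative Noetherian UFD and $\sigma\neq\mathrm{id}$. Comparing $\delta(rr')$ with $\delta(r'r)$ shows that $\delta(r)=(b/a)(r-\sigma(r))$ for some fixed coprime $a,b\in R$, with $a\neq0$. In particular, $a$ divides every $r-\sigma(r)$.

\begin{corollary}
In this situation, $S=R[x;\sigma,\delta]$ is a Noetherian UFR whenever $\sigma$ has finite order. If $\sigma$ has infinite order, then $S$ is a Noetherian UFR if and only if each nonzero $(\sigma,\delta)$-prime ideal of $R$ contains a $(\sigma,\delta)$-normal element or contains both $a$ and $b$.
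\end{corollary}

\begin{proof}
We have $T=Q[y;\sigma]$, where $y=x-b/a$. If $\sigma$ has finite order, then $S$ is PI, and we conclude as in Theorem~C(a). Otherwise $Ty$ is the only nonzero prime of $T$. So the members of $X(S)$ are generated by $w=ax-b$ and by $(\sigma,\delta)$-normal elements.

By \cite[Thm.\ 3.1]{G}, each $(\sigma,\delta)$-prime ideal $\fq$ extends to a prime $\fq S$. Moreover, for a prime $P$ of $S$, either $P\cap R$ is $(\sigma,\delta)$-prime, or $P\cap R$ is not $\sigma$-stable and $S/P$ is a commutative domain. In the latter case, $P$ contains $xr-rx=\frac{\sigma(r)-r}{a}\,w$ for all $r\in R$, while some $\sigma(r)-r$ is not in $P$. So $w\in P$. Thus $S$ is a Noetherian UFR exactly when each nonzero $\fq S$ contains $w$ or a $(\sigma,\delta)$-normal element.
\end{proof}

Finally, we return to the generalized down-up algebras $L=L(f,r,s,\gamma)$, $rs\neq0$, of~\cite{LL}. They are iterated Ore extensions of the base field, so Theorem~C gives the following.

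\begin{corollary}
Every Noetherian generalized down-up algebra is divisorially factorial. In the algebras excluded by \cite[Thm.\ B]{LL}, none of the non-principal height one primes is reflexive.
\end{corollary}

Those primes illustrate condition (b) of Theorem~B. For $\gamma=0$, the algebra $L$ is obtained by adjoining $u$ to the quantum plane generated by $h$ and $d$, and $du^k=s^ku^kd-P_k(h)u^{k-1}$, where $P_k(h)=\sum_{i=0}^{k-1}s^if(r^{-i}h)$. Hence $u^k$ is a singular vector at the prime ideal $\langle d,h-\lambda\rangle$ precisely when $P_k(\lambda)=0$. The zeros of these same polynomials define the finite-dimensional modules used in~\cite{LL} to obstruct unique factorisation.

\begin{thebibliography}{99}

\bibitem{AKMU} G.~Q. Abbasi, S. Kobayashi, H. Marubayashi and A. Ueda, \emph{Noncommutative unique factorization rings}, Comm. Algebra 19 (1991), 167--198.

\bibitem{AM} E. Akalan and H. Marubayashi, \emph{Multiplicative ideal theory in non-commutative rings}, in: Multiplicative Ideal Theory and Factorization Theory, Springer Proc. Math. Stat. 170, 2016.

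\bibitem{BLLM} J. Bell, S. Launois, O. Le\'on S\'anchez and R. Moosa, \emph{Poisson algebras via model theory and differential-algebraic geometry}, J. Eur. Math. Soc. 19 (2017), 2019--2049.

\bibitem{BMT} J. Bell, R. Moosa and A. Topaz, \emph{Invariant hypersurfaces}, arXiv:1812.08346.

\bibitem{BRS} J. Bell, D. Rogalski and S.~J. Sierra, \emph{The Dixmier--Moeglin equivalence for twisted homogeneous coordinate rings}, Israel J. Math. 180 (2010), 461--507.

\bibitem{BG} K.~A. Brown and K.~R. Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, 2002.

\bibitem{Ch} M. Chamarie, \emph{Anneaux de Krull non commutatifs}, J. Algebra 72 (1981), 210--222, and the thesis of the same title, Lyon, 1981.

\bibitem{C} A.~W. Chatters, \emph{Non-commutative unique factorization domains}, Math. Proc. Cambridge Philos. Soc. 95 (1984), 49--54.

\bibitem{CJ} A.~W. Chatters and D.~A. Jordan, \emph{Non-commutative unique factorisation rings}, J. London Math. Soc. (2) 33 (1986), 22--32.

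\bibitem{CF} W. Cortes and M. Ferrero, \emph{Principal ideals in Ore extensions}, Math. J. Okayama Univ. 46 (2004), 77--84.

\bibitem{G} K.~R. Goodearl, \emph{Prime ideals in skew polynomial rings and quantized Weyl algebras}, J. Algebra 150 (1992), 324--377.

\bibitem{GL} K.~R. Goodearl and E.~S. Letzter, \emph{Prime ideals in skew and $q$-skew polynomial rings}, Mem. Amer. Math. Soc. 109 (1994), no.~521.

\bibitem{LLR} S. Launois, T.~H. Lenagan and L. Rigal, \emph{Quantum unique factorisation domains}, J. London Math. Soc. (2) 74 (2006), 321--340.

\bibitem{LL} S. Launois and S.~A. Lopes, \emph{Classification of factorial generalized down-up algebras}, J. Algebra 396 (2013), 184--206.

\bibitem{MVO} H. Marubayashi and F. Van Oystaeyen, \emph{Prime Divisors and Noncommutative Valuation Theory}, Lecture Notes in Math. 2059, Springer, 2012.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

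\bibitem{Ro} M. Rosenlicht, \emph{Some rationality questions on algebraic groups}, Ann. Mat. Pura Appl. (4) 43 (1957), 25--50.

\bibitem{SI} \emph{Section ideals and ramification of Ore extensions}, preprint, arXiv:2612.13493.

\bibitem{V} P. V\'amos, \emph{On the minimal prime ideals of a tensor product of two fields}, Math. Proc. Cambridge Philos. Soc. 84 (1978), 25--35.

\end{thebibliography}

\end{document}
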